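\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title[Clifford self-shrinkers with three or more factors]{Rigidity and \L ojasiewicz inequalities for Clifford self-shrinkers with three or more factors}
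\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all but finitely many products of three round shrinking spheres are isolated self-shrinkers, modulo rotations and in any codimension. The same holds for any number of spheres whose dimensions grow quickly enough, and for every Clifford torus $T^n\subset\mathbb{C}^n$ among Lagrangians. In each case we obtain the \L ojasiewicz inequalities that Sun and Zhu proved for two spheres. We also show that their distance inequality is false for general products: it fails for a product of six spheres, and for $T^n$ when $n\geq22$.
\end{abstract}
\maketitle

\section{Introduction}

A self-shrinker, or shrinker, is a submanifold $\Sigma^n\subset\R^N$ on which
\[
\phi_\Sigma:=\frac{x^\perp}{2}-\mathbf{H}
\]
vanishes. Shrinkers are the critical points of the Gaussian area $\cF(\Sigma)=(4\pi)^{-n/2}\int_\Sigma e^{-|x|^2/4}$. This paper concerns the Clifford shrinkers
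\[
\Sigma=\bS^{k_1}_{\sqrt{2k_1}}\times\cdots\times\bS^{k_B}_{\sqrt{2k_B}}\subset\R^N,\qquad 1\leq k_1\leq\cdots\leq k_B .
\]
Sun and Zhu \cite{SZ} proved that $\Sigma$ is locally rigid when $B=2$. Our first result treats more factors. We fix $\alpha\in(0,1)$ throughout.

\begin{theorem}\label{thm:rigid}
Suppose that either
\begin{enumerate}
\item[(i)] $B=3$ and $(k_1,k_2,k_3)$ lies outside a certain finite set, which contains no triple with $k_2\geq50$; or
\item[(ii)] $B$ is arbitrary and $k_{b+1}\geq K_Bk_b$ for all $b<B$, where $K_B$ is a constant depending only on $B$.
\end{enumerate}
Then every shrinker in $\R^N$ that is sufficiently $C^{2,\alpha}$-close to $\Sigma$ is a rotation of $\Sigma$.
\end{theorem}

This follows at once from the next theorem.

\begin{theorem}\label{thm:quant}
Assume (i) or (ii). There are $C,\epsilon>0$ with the following property. If a submanifold $\Sigma'$ is $(C^{2,\alpha},\epsilon)$-close to $\Sigma$, then some rotation of $\Sigma'$ is the graph over $\Sigma$ of a normal field $V$, orthogonal to rotations, and
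\begin{gather}
\|V\|_{C^{2,\alpha}}^3\leq C\|\phi_{\Sigma'}\|_{C^{0,\alpha}},\qquad \|V\|_{W^{2,2}}^3\leq C\|\phi_{\Sigma'}\|_{L^2},\label{eq:dist}\\
|\cF(\Sigma')-\cF(\Sigma)|^{3/4}\leq C\|\phi_{\Sigma'}\|_{L^2}.\label{eq:grad}
\end{gather}
The exponents $3$ and $3/4$ cannot be lowered for any product with $B\geq2$.
\end{theorem}

In two natural classes of submanifolds there are no exceptional dimensions.

\begin{theorem}\label{thm:class}
The inequalities \eqref{eq:dist} and \eqref{eq:grad} also hold in the following cases.
\begin{enumerate}
\item[(a)] $B=3$, the $k_b$ are arbitrary, and $\Sigma'\subset\bS^{N-1}_{\sqrt{2n}}$.
\item[(b)] $\Sigma=T^n=(\bS^1_{\sqrt2})^n\subset\mathbb{C}^n$, $n$ is arbitrary, and $\Sigma'$ is Lagrangian. Here rotations are taken in $\mathrm{U}(n)$.
\end{enumerate}
Thus every product of three spheres is isolated among minimal submanifolds of the sphere, modulo rotations, and $T^n$ is isolated among Lagrangian shrinkers, modulo $\mathrm{U}(n)$.
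\end{theorem}

It is natural to expect \eqref{eq:dist} to hold for every product of spheres. This is false.

\begin{theorem}\label{thm:fail}
Suppose the factors of $\Sigma$ include either two $6$-spheres and four $9$-spheres, or $22$ circles. Then there are submanifolds $\Sigma_\epsilon$, converging smoothly to $\Sigma$, such that $\|\phi_{\Sigma_\epsilon}\|_{C^{0,\alpha}}\leq C\epsilon^5$, while $\|V\|_{L^2}\geq\epsilon/C$ for every small $V$ whose graph is a rotation of $\Sigma_\epsilon$. In particular, \eqref{eq:dist} fails for every exponent less than $5$.
\end{theorem}

We do not decide whether every product of spheres is isolated. That question remains open for the products in Theorem \ref{thm:fail}, and for the exceptional triples in (i), which we have not listed. Theorem \ref{thm:fail} shows that a general proof would have to go beyond the third order obstruction used for two spheres.

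Our computation also improves the rate $\tau^{-1/2}$ obtained in \cite{SZ}.

\begin{corollary}\label{cor:exp}
If $B=2$ and a rescaled mean curvature flow converges smoothly to $\Sigma$, then its graphing field satisfies $\|V(\tau)\|_{L^2}\leq Ce^{-\delta\tau}$ for some $\delta>0$.
\end{corollary}

\subsection{Background}
Evans, Lotay and Schulze \cite{ELS} proved that $T^2\subset\R^4$ is rigid, by showing that its non-rotational Jacobi fields are obstructed at third order. Sun and Zhu \cite{SZ} extended this to any two spheres in any codimension, and proved the distance and gradient inequalities with the exponents above. We know of no earlier local rigidity theorem for $B\geq3$. Wang and Wang \cite{WW} computed the nullity of these products as minimal submanifolds of the sphere. Their formula shows that for $B\geq3$ there are non-rotational Jacobi fields even in that smaller class.

For cylinders, rigidity and explicit \L ojasiewicz inequalities are due to Colding, Ilmanen and Minicozzi \cite{CIM}, Colding and Minicozzi \cite{CM15,CM19}, and Zhu \cite{Z20}. At any closed shrinker a gradient inequality holds with an unspecified exponent, by work of Schulze \cite{Sch} based on Simon \cite{S83}.

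\subsection{Expansion strategy}
We use Simon's reduction of $\cF$ to an analytic function $f=f_3+f_4+\cdots$ on the space of Jacobi fields, where $f_m$ is homogeneous of degree $m$. For two spheres $f_3=0$, and the obstruction of \cite{ELS,SZ} says that $f_4$ is definite modulo rotations. For $B\geq3$ the cubic $f_3$ is nonzero and has a large critical cone $\cC$, so obstructions of second and third order interact. The classical \L ojasiewicz inequality, applied to $f_3$, reduces \eqref{eq:dist} to showing that $f_4\neq0$ on $\cC$ modulo rotations.

The description of the Jacobi fields, the use of singular values, and the idea of pairing the obstruction with the Jacobi field itself all come from \cite{SZ}.

\subsection{Technical considerations}
A Jacobi field is a collection of matrices indexed by pairs of factors. These cannot be diagonalised simultaneously, so we compute $f_4$ in terms of traces.

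The quartic $f_4$ also need not have a sign on $\cC$. It changes sign already for $\bS^1\times\bS^1\times\bS^k$ with $k\geq2$, where we use further symmetries of $f_3$. With more factors the positive and negative terms can balance exactly, and this produces Theorem \ref{thm:fail}.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} fixes notation and recalls the reduction, and Section \ref{sec:jacobi} describes the Jacobi fields. Section \ref{sec:var} expands $\cF$ to fourth order, and Section \ref{sec:higher} evaluates the quartic term. Theorems \ref{thm:quant} and \ref{thm:class} and Corollary \ref{cor:exp} are proved in Section \ref{sec:rigid}, and Theorem \ref{thm:fail} in Section \ref{sec:fail}. Appendix \ref{sec:poly} proves three lemmas about an explicit polynomial.

\section{Preliminaries}\label{sec:prelim}

After a dilation we may take $\Sigma=\prod_b\bS^{k_b}_{\sqrt{k_b}}$, with weight $e^{-|x|^2/2}$. Put
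\[
n_b=k_b+1,\qquad p_b=\frac1{k_b},\qquad t_b=\sqrt{p_b},\qquad \mu_b=\frac{1+p_b}{1+3p_b}.
\]
We write $\la g\ra$ for the average of $g$ over $\Sigma$, and set $\la g,h\ra=\la gh\ra$ and $\|g\|^2=\la g^2\ra$. Let $\nabla^b$ and $\Delta^b$ act along the $b$th factor, and put $\Lambda_b=-\frac12\Delta^b$ and $\Lambda=\sum_b\Lambda_b$. The first eigenvalues of $\Lambda_b$ are $0$, $\frac12$ and $1+p_b$.

Let $x_b\in\R^{n_b}$ be the position in the $b$th factor, $\nu_b=t_bx_b$ the unit normal, and $\omega_b=\sqrt{1+p_b}\,x_b$. The components $\omega^\beta$ of $\omega_b$ are orthonormal. Their fourth moments are
\begin{equation}\label{eq:mom}
\begin{split}
\la\omega^\beta\omega^\gamma,\omega^\delta\omega^\zeta\ra&=\mu_b(\pi_0+\pi_1+\pi_2),\\
\la\omega^\beta\omega^\gamma,\Lambda_b(\omega^\delta\omega^\zeta)\ra&=\mu_b\big((1+p_b)(\pi_1+\pi_2)-2p_b\pi_0\big),
\end{split}
\end{equation}
where $\pi_0=\delta_{\beta\gamma}\delta_{\delta\zeta}$ and $\pi_1,\pi_2$ are the other two pairings.

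For a matrix $A$, let $|A|$ be the Hilbert--Schmidt norm and $|A|_4=|A^TA|^{1/2}$. Then $|AA'|\leq|A|_4|A'|_4$ and $|A|^2\leq\sqrt{\operatorname{rank}A}\,|A|_4^2$.

For a normal field $V$ with graph $\Sigma_V$, let $F(V)=\cF(\Sigma_V)/\cF(\Sigma)-1$, and let $\cM(V)$ be the $L^2$-gradient of $F$. If $V$ is small in $C^{2,\alpha}$, then $\cM(V)$ and $\phi_V=\phi_{\Sigma_V}$ have comparable norms in $L^2$ and in $C^{0,\alpha}$. Let $\cK$ be the kernel of $D\cM(0)$, with $L^2$-projection $\pi$.

\begin{lemma}[\cite{S83}; see also \cite{S96,Sch}]\label{lem:LS}
There is an analytic map $\Psi$, from a neighbourhood of $0\in\cK$ to smooth normal fields, such that $\Psi(U)-U\in\cK^\perp$ is $O(|U|^2)$ and $f=F\circ\Psi$ satisfies $\nabla f(U)=\cM(\Psi(U))$. It commutes with the orthogonal maps that preserve $\Sigma$. If $V$ is small in $C^{2,\alpha}$ and $U=\pi V$, then
\begin{gather*}
\|V-\Psi(U)\|_{C^{2,\alpha}}\leq C\|\phi_V\|_{C^{0,\alpha}},\qquad
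\|V-\Psi(U)\|_{W^{2,2}}+|\nabla f(U)|\leq C\|\phi_V\|_{L^2},\\
|F(V)-f(U)|\leq C\|\phi_V\|_{L^2}^2 .
\end{gather*}
\end{lemma}

We recall the argument. One obtains $\Psi$ by solving $(1-\pi)\cM=0$ with the implicit function theorem. Then $\cM(V)-\cM(\Psi(U))=(D\cM(0)+\mathcal{Q})(V-\Psi(U))$, where $\mathcal{Q}$ is a second order operator with small $C^{0,\alpha}$ coefficients. Elliptic estimates on $\cK^\perp$ give the first line. Integrating $\cM$ along the segment from $\Psi(U)$ to $V$ gives the second.

We also use the slice theorem, as in \cite[Lemma 5.1]{ELS} and \cite[Section 6.4]{SZ}. Given a closed subgroup of $\mathrm{SO}(N)$, any submanifold $C^{2,\alpha}$-close to $\Sigma$ can be moved by that subgroup to the graph of a $C^{2,\alpha}$-small field orthogonal to the normal fields that the subgroup generates.

\section{Jacobi fields}\label{sec:jacobi}

We call a pair $ij$ of distinct factors an \emph{edge}. Let $\cE_{ij}$ be the space of functions $\omega_i^TA\omega_j$. We identify such a function with its matrix $A=A^{ij}$, and write $A^{ji}$ for the transpose. The kernel of $\Lambda-1$ is $\bigoplus_{i<j}\cE_{ij}$.

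By \cite[Section 3]{SZ}, the Jacobi fields orthogonal to $\R^{n+B}$ are all rotations. If $U\in\cK$ takes values in $\R^{n+B}$, then so do $\Psi(U)$ and $\nabla f(U)$, by reflection. Hence we need only study $f$ when $N=n+B$. In that case $\cK$ consists of the fields
\[
U=\sum_au_a\nu_a,\qquad u_a=\sum_{i<j}\omega_i^TC_a^{ij}\omega_j .
\]
We regard $C_a$ as a symmetric block matrix whose diagonal blocks vanish.

The space $\cK_0$ of rotations is spanned by the fields $g\,(t_i\nu_i-t_j\nu_j)$ with $g\in\cE_{ij}$. Let $\cK_1$ be its orthogonal complement in $\cK$. Modulo $\cK_0$, the field $U$ is determined by
\[
S^{ij}=t_i^{-1}C_i^{ij}+t_j^{-1}C_j^{ij}\qquad\text{and}\qquad C_a^{ij}\quad(a\neq i,j).
\]
By adding a rotation we can make either $C_i^{ij}$ or $C_j^{ij}$ vanish, independently on each edge. When $B=3$ we write $c^{ij}=C_l^{ij}$, where $l$ is the third index.

\section{Variation of $\cF$}\label{sec:var}

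Put $\sigma_b=\sum_a|\nabla^bu_a|^2$. Let $G$ equal $(\Lambda-1)^{-1}$ on the orthogonal complement of $\bigoplus\cE_{ij}$, and $0$ on $\bigoplus\cE_{ij}$.

\begin{proposition}\label{prop:exp}
We have $f=f_3+f_4+\cdots$, with $\nabla f_3(U)=\pi\sum_aR_a\nu_a$ and
\begin{align}
R_a={}&t_a(u_a^2-\sigma_a)+2\sum_bt_b\dv^b(u_b\nabla^bu_a),\label{eq:R}\\
f_4(U)={}&\frac18\big\|\Lambda|u|^2\big\|^2-\frac14\sum_{a,b}\|\nabla u_a\cdot\nabla u_b\|^2\notag\\
&+\sum_bp_b\Big\la\frac32u_b^2\sigma_b-\frac14u_b^4\Big\ra-\frac14\sum_a\la R_a,GR_a\ra.\label{eq:f4}
\end{align}
\end{proposition}

\begin{proof}
For any $V=\sum u_a\nu_a$ we have
\[
1+F(V)=\Big\la\det(I+\Gamma)^{1/2}\prod_b(1+t_bu_b)^{k_b}e^{-u_b/t_b-u_b^2/2}\Big\ra,
\]
where $\Gamma_{aa'}=\sum_b(1+t_bu_b)^{-2}\nabla^bu_a\cdot\nabla^bu_{a'}$. To fourth order, the logarithm of the integrand is
\begin{multline*}
\Big(\frac12|\nabla u|^2-|u|^2\Big)+\sum_bt_b\Big(\frac13u_b^3-u_b\sigma_b\Big)\\
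+\sum_bp_b\Big(\frac32u_b^2\sigma_b-\frac14u_b^4\Big)-\frac14\sum_{a,b}(\nabla u_a\cdot\nabla u_b)^2 .
\end{multline*}
So the quadratic part of $F$ is $\sum\la u_a,(\Lambda-1)u_a\ra$, and the gradient of the cubic part is $R$. It follows that $\Psi(U)=U-\frac12\sum(GR_a)\nu_a+O(|U|^3)$, which produces the last term of \eqref{eq:f4}. The first term comes from exponentiating, because $\frac12|\nabla u|^2-|u|^2=-\frac12\Lambda|u|^2$ on $\cK$.
\end{proof}

Let $\cC=\{U\in\cK:\nabla f_3(U)=0\}$. Let $\Pi_a$ be the projection onto $\R^{n_a}$, and put $Z_a=C_a^2-\sum_bC_b\Pi_aC_b$. Pairing \eqref{eq:R} with $\cE_{ij}$ shows that the $\cE_{ij}$-component of $R_a$ has matrix
\begin{equation}\label{eq:cone}
2\,(t_aZ_a-t_iC_aC_i-t_jC_jC_a)^{ij}.
\end{equation}
Thus $U\in\cC$ exactly when these matrices vanish for all $a$ and all $i\neq j$. In particular, any field supported on a single edge lies in $\cC$.

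\begin{lemma}\label{lem:rot}
Let $W\in\cK_0$. Then $f_3(U+W)=f_3(U)$ for all $U\in\cK$, and $f_4(U+W)=f_4(U)$ for all $U\in\cC$.
\end{lemma}

\begin{proof}
Rotate the graph of $\Psi(\epsilon U)$ for time $\epsilon$ along a rotation inducing $W$. The result is the graph of a field $V_\epsilon=\epsilon(U+W)+O(\epsilon^2)$, with $F(V_\epsilon)=f(\epsilon U)$ and $\phi_{V_\epsilon}=O(\epsilon^2)$. By Lemma \ref{lem:LS}, $f(\epsilon U)=f(\pi V_\epsilon)+O(\epsilon^4)$. This proves the first claim, and shows that $\cC+\cK_0=\cC$. If $U\in\cC$, then $\phi_{V_\epsilon}=O(\epsilon^3)$, so the error is $O(\epsilon^6)$. Also $f_3(\pi V_\epsilon)=O(\epsilon^5)$, since $U+W\in\cC$. Comparing coefficients of $\epsilon^4$ proves the second claim.
\end{proof}

Call a unit vector $U\in\cK$ \emph{degenerate} if there are $U_m\in\cK$ with $\epsilon_m=|U_m|\to0$, $U_m/\epsilon_m\to U$ and $\nabla f(U_m)=o(\epsilon_m^3)$.

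\begin{lemma}\label{lem:deg}
If $U$ is degenerate, then $U\in\cC$, $\nabla f_3(U_m)=O(\epsilon_m^3)$ and $f_3(U_m)=o(\epsilon_m^4)$. Moreover $Yf_4(U)=0$ for every linear vector field $Y$ such that $Yf_3(U_m)=o(\epsilon_m^4)$. In particular $f_4(U)=0$.
\end{lemma}

\begin{proof}
Since $\nabla f=\nabla f_3+O(|U|^3)$, we have $\nabla f_3(U_m/\epsilon_m)=O(\epsilon_m)$. Hence $U\in\cC$, and $f_3(U)=0$ by homogeneity. The \L ojasiewicz inequality \cite{Loj} gives $\theta<1$ with $|f_3|^\theta\leq C|\nabla f_3|$ near $U$. Therefore $f_3(U_m/\epsilon_m)=o(\epsilon_m)$. Finally,
\[
o(\epsilon_m^4)=Yf(U_m)=Yf_3(U_m)+\epsilon_m^4Yf_4(U)+o(\epsilon_m^4).
\]
The last claim is the case of the radial field.
\end{proof}

\section{Higher order variations on Clifford shrinkers}\label{sec:higher}

Since $f$ is invariant under each reflection $x_b\mapsto-x_b$, the four edges in a monomial of $f_4$ meet each factor an even number of times. They therefore form one edge taken four times, two edges taken twice each, or a quadrilateral.

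Given four functions and an operator $\varphi$, write
\[
[\varphi]_0=\la g_1g_2,\varphi(g_3g_4)\ra,\quad[\varphi]_1=\la g_1g_3,\varphi(g_2g_4)\ra,\quad[\varphi]_2=\la g_1g_4,\varphi(g_2g_3)\ra .
\]
We omit the subscript when it makes no difference. Suppose the functions are linear in $\omega_i$, and put $\sx=\Lambda_i$. On products of two of them, $\sx$ takes only the values $0$ and $1+p_i$, and
\begin{equation}\label{eq:cross}
\begin{gathered}
\nabla^ig\cdot\nabla^ih=(1-\sx)(gh),\qquad\dv^i(g\nabla^ih)=-\sx(gh),\\
\sx^2=(1+p_i)\sx,\qquad[\sx]_0+[\sx]_1+[\sx]_2=2[1].
\end{gathered}
\end{equation}
The last identity follows from \eqref{eq:mom}.

\subsection{One edge}
Fix an edge $ij$, and put
\[
p=p_i,\quad q=p_j,\quad\sy=\Lambda_j,\quad d=1+p+q,\quad\kappa=1+3p+3q+3pq .
\]
On products of two elements of $\cE_{ij}$ we have $\Lambda=\sx+\sy$. Checking the four joint eigenspaces gives
\begin{equation}\label{eq:G}
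p\sx G=e:=\sx-\frac{\sx\sy}{d},\qquad p(1-\sx)^2G=-p+p\sx+\frac pq\sy-\frac{p(1+q)}{qd}\sx\sy .
\end{equation}
The same formulae hold with $i$ and $j$ exchanged, with $e'=\sy-\sx\sy/d$ in place of $e$. Also $1+G=e/p+e'/q$.

Take $u_i=\xi=t_iS$, $u_j=0$, and $u_a=c_a$ for $a\neq i,j$, all in $\cE_{ij}$. With $\gamma=\sum c_a^2$, equation \eqref{eq:R} becomes
\[
R_i=-t_i\big(\sx\xi^2+(1-\sx)\gamma\big),\quad R_j=-t_j(1-\sy)(\xi^2+\gamma),\quad R_a=t_ac_a^2-2t_i\sx(\xi c_a).
\]
We substitute this into \eqref{eq:f4}, and simplify using \eqref{eq:cross} and \eqref{eq:G}. The quadruple $(\xi,\xi,\xi,\xi)$ contributes
\[
\Big[\frac{\Lambda^2}8-\frac{(2-\Lambda)^2}4+p\Big(\frac54-\frac32\sx\Big)-\frac{p\sx^2+q(1-\sy)^2}4G\Big]=-\frac q{4p}[e].
\]
Each $(\xi,\xi,c_a,c_a)$ contributes
\begin{multline*}
\Big[\frac{\Lambda^2}4+\frac{3p}2(1-\sx)-\frac{p\sx(1-\sx)+q(1-\sy)^2}2G\Big]_0-\Big[\frac{(2-\Lambda)^2}2+p\sx^2G\Big]_1\\
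=-\frac1{2p}[qe+pe']_0+\frac qd\big([\sx\sy]_0-[\sx\sy]_1\big).
\end{multline*}
For each ordered pair $(a,b)$, the quadruple $(c_a,c_a,c_b,c_b)$ contributes
\begin{multline}\label{eq:pure}
\Big[\frac{\Lambda^2}8-\frac{p(1-\sx)^2+q(1-\sy)^2}4G\Big]_0-\frac14\big[(2-\Lambda)^2\big]_1\\
=\Big[\frac12-\frac{p+q}4\Big(\frac\sx p+\frac\sy q\Big)+\Big(1+\frac{p/q+q/p+p+q}d\Big)\frac{\sx\sy}4\Big]_0-\frac12[\sx\sy]_1 .
\end{multline}
When $a=b$ this equals $-\frac14(\frac pq+\frac qp-1)[e]$. The remaining terms are, for each $a$,
\begin{equation}\label{eq:self}
t_a\la c_a^2,e(Sc_a)\ra-\frac{p_a}4\Big(\frac1p+\frac1q\Big)\la c_a^2,e\,c_a^2\ra .
\end{equation}

To express these in terms of matrices, put
\[
I_0=|S|^2|c|^2,\quad I_1=(\tr S^Tc)^2,\quad I_2=\tr(S^TcS^Tc),\quad D_i=|c^TS|^2,\quad D_j=|Sc^T|^2 .
\]
Note that $I_2\leq\min(D_i,D_j)$. For the quadruple $(S,S,c,c)$, the moments \eqref{eq:mom} give
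\begin{align*}
\frac{d\,[e]_0}{2\mu_i\mu_j}={}&p(1+p)(I_1+I_2)+(1+p+3q)\big((1+p)D_i-pI_0\big)-2p^2D_j,\\
\frac{[\sx\sy]_0-[\sx\sy]_1}{\mu_i\mu_j}={}&(d-3pq)(I_1-I_0)+2(1+2p+2q+3pq)I_2\\
&-(1-p+5q+3pq)D_i-(1-q+5p+3pq)D_j .
\end{align*}
Define
\[
E(A,A')=\kappa\tr(AA')-3pq\tr A\tr A',\qquad E(A)=E(A,A).
\]
Setting $S=c$ gives $\la c^2,e\,c^2\ra=2\mu_i\mu_jE(cc^T)/d$, and polarising evaluates the first term of \eqref{eq:self}. Since $\kappa-3pqn_i=1+3p$, every symmetric $n_i\times n_i$ matrix satisfies
\begin{equation}\label{eq:E}
(1+3p)|A|^2\leq E(A)\leq\kappa|A|^2 .
\end{equation}
Likewise $E$ is positive definite on symmetric $n_j\times n_j$ matrices. Collecting terms proves the following.

\begin{proposition}\label{prop:edge}
Suppose $U$ is supported on the edge $ij$, and $c_a=0$ except for one index $a=l$. Put $c=c_l$, $s=p_l$ and $\lambda=\frac pq+\frac qp-1+\frac sp+\frac sq$. Then $f_4(U)=-\frac{\mu_i\mu_j}{2d}P$, where
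\begin{align*}
P={}&pqE(SS^T)+\lambda E(cc^T)-4\sqrt s\,E(cc^T,Sc^T)+2\kappa(qD_i+pD_j-pqI_0)\\
&+2pq(1+3pq)I_1+6pq\big(q(1+p)(D_i-I_2)+p(1+q)(D_j-I_2)\big).
\end{align*}
The second line is nonnegative. If $c=0$, then $f_4(U)<0$ unless $S=0$; this case also applies when $B=2$.
\end{proposition}

For example, if $p=q=1$, $S=\diag(\xi,0)$ and $c=\diag(0,1)$, then $P=7\xi^4-20\xi^2+7(1+2s)$. This changes sign when $s\leq\frac12$.

\subsection{Two adjacent edges}
Let $B=3$. By \eqref{eq:cone} and Lemma \ref{lem:rot},
\begin{equation}\label{eq:f3}
f_3=-2\sum_{\text{cyclic}}t_it_j\tr(S^{ij}c^{jl}c^{li}).
\end{equation}
So $\cC$ is defined by the equations
\begin{equation}\label{eq:cone3}
c^{ji}c^{il}=0,\qquad M_i:=t_jS^{ji}c^{il}=-t_lc^{ji}S^{il}\qquad(i=1,2,3).
\end{equation}
Write $f_4=\sum f^{ij}+\sum f^i$. Here $f^{ij}$ is quartic in the edge $ij$, and $f^i$ is quadratic in each of the two edges at $i$. Deleting an edge preserves $\cC$. By Lemma \ref{lem:rot}, we may therefore compute each term on $\cC$ with its own choice of representative.

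\begin{proposition}\label{prop:path}
On $\cC$ we have $f^i\leq2\chi(p_i)|M_i|^2$, where $\chi(p)=\frac{1+2p+3p^2}{1+3p}$. If $c^{ij}=c^{il}=0$, then $f^i=0$.
\end{proposition}

\begin{proof}
Put $p=p_i$, $c=c^{ij}$ and $c'=c^{il}$. Take $u_i=0$, and $u_a=g_a+h_a$ for $a=j,l$, where
\[
g_j=t_jS^{ij},\quad g_l=c,\qquad h_j=c',\quad h_l=t_lS^{il}.
\]
In $[\,\cdot\,]_0$ for a quadruple $(g,g',h,h')$, only components depending on $x_i$ alone contribute. There $\Lambda=\sx$ and $G=-1+\sx/p$. In $[\,\cdot\,]_1$ and $[\,\cdot\,]_2$ we have $\Lambda=1+\sx$.

First consider the first line of \eqref{eq:f4}, together with the term from $R_i=-t_i(1-\sx)|u|^2$. By \eqref{eq:cross}, each $(g_a,g_a,h_b,h_b)$ contributes
\[
\Big[\frac{\sx^2}4-\frac p2(1-\sx)^2G\Big]_0-\frac12\big[(1-\sx)^2\big]_1=0 .
\]
By \eqref{eq:cone3}, $\sx=1+p$ on $\sum g_ah_a$. So the quadruples $(g_a,g_b,h_a,h_b)$, summed over $a$ and $b$, contribute
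\[
\Big[\frac{(1+\sx)^2}2-p(1-\sx)^2G\Big]_1-\frac{[(2-\sx)^2]_0+[(1-\sx)^2]_2}2=\frac{1+p+p^2}{1+p}[1]-[\sx]_2 .
\]
Let $T=\sum g_a\otimes h_a$, a tensor with two indices in $\R^{n_i}$. Let $J$ be the inner product of $T$ with the tensor obtained by exchanging those indices. Then $J\leq|T|^2$, and
\[
J=\sum_{a,b}\tr\big((g_a^Th_b)^Tg_b^Th_a\big)=2|M_i|^2
\]
by \eqref{eq:cone3}. By \eqref{eq:mom}, $[1]=\mu_i(|T|^2+J)$ and $[\sx]_2=(1+p)([1]-J)$. The contribution is therefore
\[
(1+p)J-\frac p{1+3p}(|T|^2+J)\leq\chi(p)J .
\]

Now consider the other terms. The second line of \eqref{eq:f4}, without the exchange terms $\la R_a,GR_a\ra$, gives $\frac32(p_j+p_l)\la c^2c'^2\ra$. Averaged over $x_j$, the parts of $(R_j,R_l)$ that are quadratic in $g$ equal $(-t_j,t_l)c^2$. Averaged over $x_l$, the parts quadratic in $h$ equal $(t_j,-t_l)c'^2$. The mixed parts are $-2(t_l,t_j)cc'$. For the quadruple $(c,c,c',c')$ we have $\sx=1+p$ on $cc'$, and hence $[\sx]_0=-2p[1]$. These terms therefore total
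\[
(p_j+p_l)\Big(\Big[\frac32+\frac G2\Big]_0-[G]_1\Big)=-\frac{p_j+p_l}{1+p}\|cc'\|^2\leq0 .
\]
If $c=c'=0$, then $T=0$ and every term vanishes.
\end{proof}

\subsection{Any number of factors}

\begin{proposition}\label{prop:S}
If $C_a^{ij}=0$ whenever $a\neq i,j$, then $U\in\cC$, and $f_4(U)<0$ unless $U\in\cK_0$.
\end{proposition}

\begin{proof}
The matrices \eqref{eq:cone} vanish, so $U\in\cC$. By Propositions \ref{prop:edge} and \ref{prop:path}, it suffices to show that disjoint edges and quadrilaterals contribute nothing. Both lie in a quadrilateral $ijlm$. Choose the representative with $u_j\in\cE_{ij}+\cE_{jl}$, $u_m\in\cE_{im}+\cE_{ml}$, and all other components zero.

In the second line of \eqref{eq:f4}, only the terms from $R_i$ and $R_l$ involve both $u_j$ and $u_m$, and each involves just two adjacent edges. So the terms in question come from
\[
\frac14\la\Lambda u_j^2,\Lambda u_m^2\ra-\frac12\|\nabla u_j\cdot\nabla u_m\|^2 .
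\]
For disjoint edges both summands vanish. For the quadrilateral they equal $\pm\tr(C_j^{ij}C_j^{jl}C_m^{lm}C_m^{mi})$, and they cancel.
\end{proof}

\begin{proposition}\label{prop:lac}
For each $B$ there is $K_B$ such that, if $k_{b+1}\geq K_Bk_b$ for all $b<B$, then $f_4<0$ on $\cC\setminus\cK_0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of products with every ratio $k_{b+1}/k_b\to\infty$, and fields $U\in\cC\setminus\cK_0$ with $f_4(U)\geq0$. Add a rotation so that $C_i^{ij}=0$ for $i<j$, and normalise so that $\max|C_a^{ij}|_4=1$. Constants in $O(\cdot)$ depend only on $B$.

\emph{Step 1: the first line of \eqref{eq:f4} is $O(1)$.}
By \eqref{eq:mom}, this line is a combination, with bounded coefficients, of traces of four blocks and of products of two Hilbert--Schmidt inner products. The traces are $O(1)$.

A coefficient depends on $p_b$ only if all four blocks meet the $b$th factor. Replacing $p_b$ by $0$ changes such a coefficient by $O(p_b)$. The four blocks then have rank at most $n_b$, so a product of inner products is $O(n_b)$, and the error is $O(1)$.

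When every $p_b$ is $0$, the operator $\Lambda$ acts on a contraction as half the number of index pairs joining the two products. The products of inner products then sum to $(\frac18\cdot4\cdot2-\frac14\cdot4)\sum\la u_a,u_b\ra^2=0$.

\emph{Step 2: the quadratic harmonics in $R$ are small.}
Let $R_{a,j}$ be the component of $R_a$ among the quadratic harmonics of $x_j$ alone, where $G=k_j$. Each $R_a$ is even, so $G$ is nonnegative on all its components except the constant $t_a\la u_a^2-\sigma_a\ra$.

Integration by parts gives $\la u_b^2,\Lambda u_b^2\ra=\frac43\|u_b^2\|^2$, and $\Lambda\leq4$ on $u_b^2$. Hence $\|u_b^2\|^2-\la u_b^2\ra^2\geq\frac13\|u_b^2\|^2$. The second line of \eqref{eq:f4} is therefore at most
\[
\sum_bp_b\Big(\frac32\|u_b^2\|\|\sigma_b\|-\frac1{12}\|u_b^2\|^2+\frac14\|\sigma_b\|^2\Big)-\frac14\sum_{a,j}k_j\|R_{a,j}\|^2 .
\]
The first sum is at most $7\sum p_b\|\sigma_b\|^2$. This is $O(1)$, because $\sigma_b$ involves only blocks of rank at most $n_b$. Since $f_4(U)\geq0$, we conclude that $\|R_{a,j}\|=O(t_j)$.

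For $j\neq a$, the matrix of $R_{a,j}$ is the traceless symmetric part of $\big(t_aZ_a-2t_j(1+p_j)C_jC_a\big)^{jj}$. So for $j>a$ the traceless part of $Z_a^{jj}$ has norm $O(t_j/t_a)=o(1)$.

\emph{Step 3: all blocks tend to zero.}
We show by induction on $a$ that $|C_a|_4\to0$, and that $|C_b^{aj}|_4\to0$ for all $b$ and $j$. Assume this for smaller indices. Put $H=\bigoplus_{j>a}\R^{n_j}$, and let $A$ be the $H\times H$ part of $C_a$. For $b>a$, let $L_b$ be the $H\times\R^{n_a}$ part of $C_b$. It remains to treat $A$ and the $L_b$.

Use Step 2, and divide by $t_a$ the vanishing matrices \eqref{eq:cone} for $R_a$ on edges inside $H$ and for $R_b$ on the edges $ja$. In Hilbert--Schmidt norm this gives
\[
A^2-\sum_bL_bL_b^T=\sum_{j>a}m_j\Pi_j+o(1),\qquad AL_b=o(1),
\]
with scalars $m_j=O(n_j^{-1/2})$. Pair the first equation with $L_bL_b^T$. Since $|L_b|^2=O(n_a^{1/2})$, we get $\sum_{b'}|L_{b'}^TL_b|^2\to0$, so $|L_b|_4\to0$. Then, for $a<j<l$,
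\[
|A^{lj}|_4^4\leq\tr\big(A^{lj}A^{jl}(A^2)^{ll}\big)=m_l|A^{lj}|^2+o(1)=O\big((n_j/n_l)^{1/2}\big)+o(1)\to0 .
\]
This completes the induction and contradicts the normalisation.
\end{proof}

\section{Quantitative rigidity}\label{sec:rigid}

\subsection{Three factors}
Let $B=3$. For an edge $ij$, let $\Pi^\perp$ be the projection of $\R^{n_i}$ onto the orthogonal complement of the range of $c^{ij}$, and put
\[
\sN_i^{ij}=|\Pi^\perp S^{ij}c^{ji}| .
\]
On $\cC$ the ranges of $c^{ij}$ and $c^{il}$ are orthogonal. So \eqref{eq:cone3} gives
\[
|M_i|^2=-t_jt_l\tr(S^{ij}c^{ji}S^{il}c^{li})\leq t_jt_l\,\sN_i^{ij}\sN_i^{il}.
\]
By Proposition \ref{prop:path},
\[
f^i\leq\chi(p_i)\Big(p_j^{3/4}p_l^{1/4}(\sN_i^{ij})^2+p_l^{3/4}p_j^{1/4}(\sN_i^{il})^2\Big).
\]
Consequently $f_4(U)<0$ for $U\in\cC\setminus\cK_0$, provided that every edge on which $(S,c)\neq0$ satisfies
\begin{equation}\label{eq:star}
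\frac{\mu_i\mu_j}{2d}P>\chi(p)\,q^{3/4}s^{1/4}\sN_i^2+\chi(q)\,p^{3/4}s^{1/4}\sN_j^2 .
\end{equation}

Let $P_0$ denote $P$ at $s=0$. When $p=q=1$, let $\cZ$ be the closed cone of pairs $(S,c)$ for which $c=\diag(c_1,0)$ and $S_{22}=0$ in some orthonormal bases. The next three lemmas are proved in Appendix \ref{sec:poly}.

\begin{lemma}\label{lem:A1}
If $q\leq\min(p,\frac1{50})$, then \eqref{eq:star} holds for all $s\leq1$ and all $(S,c)\neq0$.
\end{lemma}

\begin{lemma}\label{lem:A2}
If $(p,q)\neq(1,1)$, then $P_0>0$ for all $(S,c)\neq0$. If $p=q=1$, then $P_0>0$ on $\cZ\setminus\{0\}$.
\end{lemma}

\begin{lemma}\label{lem:A3}
Let $p=q=1$. There is no $(S,c)\neq0$ at which $P_0$ is stationary under all the variations
\begin{equation}\label{eq:fields}
(\delta S,\delta c)=(S,0),\quad(Xc,0),\quad(cX,0),\quad(XS,Xc),\quad(SX,cX),
\end{equation}
where $X$ ranges over the $2\times2$ matrices.
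\end{lemma}

\begin{proposition}\label{prop:three}
If $k_2\geq50$, or if $k_3$ is large enough in terms of $k_1$ and $k_2$, then $\cK_1$ contains no degenerate vector.
\end{proposition}

\begin{proof}
If $k_2\geq50$, then Lemma \ref{lem:A1} applies to all three edges, and Lemma \ref{lem:deg} gives the result. Otherwise fix $k_1,k_2$ and let $k_3\to\infty$. Lemma \ref{lem:A1} applies to the edges $13$ and $23$. On the edge $12$ the matrices have fixed size and $s\to0$. By Lemma \ref{lem:A2} and compactness, \eqref{eq:star} holds on this edge for large $k_3$: everywhere if $k_2>1$, and on $\cZ$ if $k_1=k_2=1$. Only the latter case remains.

Suppose $U\in\cK_1$ is degenerate. If $c^{13}\neq0$, choose a unit vector $v$ in its range. By \eqref{eq:cone3}, $c^{21}v=0$ and $S^{21}v$ lies in the range of $c^{21}$. Hence $(S^{12},c^{12})\in\cZ$, and so $f_4(U)<0$, contrary to Lemma \ref{lem:deg}. The same applies to $c^{23}$.

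Thus $c^{13}=c^{23}=0$, and so $M_i=0$ and $f^i\leq0$ for each $i$. The radial field $Y$ of the edge $13$ satisfies $Yf_3=f_3$. By Lemma \ref{lem:deg},
\[
4f^{13}+2f^1+2f^3=0,
\]
which forces $S^{13}=0$. Likewise $S^{23}=0$. So $U$ is supported on the edge $12$.

Let $Y$ be one of the fields \eqref{eq:fields} on this edge. By \eqref{eq:f3}, $Yf_3=Y'f_3$ for a linear field $Y'$ involving only the edges $13$ and $23$. For the first field, take $(\delta c^{23},\delta S^{31})=(c^{23},-S^{31})$. For the others, move $X$ to the adjacent factor of the trace. Since $Y'(U_m)=o(\epsilon_m)$ and $\nabla f_3(U_m)=O(\epsilon_m^3)$, Lemma \ref{lem:deg} gives $YP=0$ at $U$. If this happened for arbitrarily large $k_3$, a normalised limit would contradict Lemma \ref{lem:A3}.
\end{proof}

\subsection{Distance \L ojasiewicz}
We now prove \eqref{eq:dist} in Theorems \ref{thm:quant} and \ref{thm:class}. By the slice theorem we may assume that $\Sigma'=\Sigma_V$, with $V$ orthogonal to the relevant rotations. Suppose one of the two inequalities fails. Then there are $V_m\to0$ in $C^{2,\alpha}$ with $\|\phi_{V_m}\|=o(\|V_m\|^3)$, in the corresponding pair of norms.

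Put $U_m=\pi V_m$. By Lemma \ref{lem:LS}, $\|V_m\|$ is comparable to $|U_m|$, and $\nabla f(U_m)=o(|U_m|^3)$. So a subsequence of $V_m/|U_m|$ converges in $L^2$ to a degenerate vector $U$, orthogonal to the relevant rotations. In case (i) this contradicts Proposition \ref{prop:three}. In case (ii) it contradicts Proposition \ref{prop:lac} and Lemma \ref{lem:deg}.

In case (a), the constraint $|x+V_m|^2=n$ gives $\sum u_a/t_a=0$ in the limit. Hence $S^{ij}=-\sqrt{k_l}\,c^{ij}$. By \eqref{eq:cone3}, every $M_i$ vanishes. On each edge,
\[
P=\big(pqk_l^2+2(p+q)k_l+4+\lambda\big)E(cc^T).
\]
So $f_4(U)<0$, contradicting Lemma \ref{lem:deg}.

In case (b), a graph is Lagrangian exactly when $\sum(1+u_a)^2d\theta_a$ is closed. In the limit, $\sum u_a\,d\theta_a$ is closed. Hence $C_a^{ij}=0$ for $a\neq i,j$, and on each edge $(u_i,u_j)=(\partial_ig,\partial_jg)$ for some $g\in\cE_{ij}$. If $S^{ij}=(\partial_i+\partial_j)g$ vanishes, then $g$ is a function of $\theta_i-\theta_j$, and the field is generated by $\mathrm{U}(n)$. Since $U$ is orthogonal to such fields, $U\notin\cK_0$. Proposition \ref{prop:S} now gives $f_4(U)<0$, again a contradiction. \qed

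\subsection{Gradient \L ojasiewicz and optimality}
Let $U=\pi V$. We have $3f(U)=U\cdot\nabla f(U)+O(|U|^4)$. By \eqref{eq:dist} and Lemma \ref{lem:LS}, both $|U|^3$ and $|\nabla f(U)|$ are at most $C\|\phi_V\|_{L^2}$. Hence
\[
|F(V)|\leq|f(U)|+C\|\phi_V\|^2_{L^2}\leq C\|\phi_V\|_{L^2}^{4/3},
\]
which is \eqref{eq:grad}.

For optimality, note that if $U\notin\cK_0$, then the graph of $\Psi(\epsilon U)$ has distance comparable to $\epsilon$ from the rotations of $\Sigma$. Indeed, any small $V$ whose graph is a rotation of it has the form
\begin{equation}\label{eq:far}
V=\epsilon U'+W+O(\epsilon^2+|W|^2),
\end{equation}
where $W\in\cK_0$ is small and $U'$ is the image of $U$ under a symmetry of $\Sigma$. So $\|V\|_{L^2}\geq\epsilon/C$. Now take $U$ on one edge, with $S\neq0$ and all $c_a=0$. Then $\Psi(\epsilon U)$ has $\phi=O(\epsilon^3)$ and $F=\epsilon^4f_4(U)+O(\epsilon^5)$, with $f_4(U)<0$. So neither exponent can be lowered. This completes the proofs of Theorems \ref{thm:rigid}, \ref{thm:quant} and \ref{thm:class}. \qed

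\begin{proof}[Proof of Corollary \ref{cor:exp}]
When $B=2$ we have $f_3=0$, and $f_4<0$ on $\cK_1\setminus\{0\}$. So $f\leq0$ near $0$ in $\cK_1$. The slice theorem and Lemma \ref{lem:LS} then give $F\leq C\|\phi\|_{L^2}^2$ for every submanifold near $\Sigma$. Along the flow, $F\geq0$ and $-dF/d\tau$ is comparable to $\|\phi\|_{L^2}^2$. Hence $F$ decays exponentially, and so does $\int_\tau^{\tau+1}\|\phi\|_{L^2}\leq CF(\tau)^{1/2}$. Since $|\partial_\tau V|\leq C|\phi|$, the result follows by summing.
\end{proof}

\section{Products with no third order obstruction}\label{sec:fail}

In each case of Theorem \ref{thm:fail} we find a group of symmetries of $\Sigma$, with fixed space $\cK'\subset\cK$, and a field $U\in\cK'\setminus\cK_0$, such that $f|_{\cK'}$ is even and $U$ is a critical point of $f_4|_{\cK'}$. By equivariance $\nabla f$ maps $\cK'$ to itself, so $\nabla f(\epsilon U)=O(\epsilon^5)$. Let $\Sigma_\epsilon$ be the graph of $\Psi(\epsilon U)$. The theorem then follows from Lemma \ref{lem:LS} and \eqref{eq:far}.

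In each case we single out some \emph{base} factors, and the group contains the full orthogonal group of every other factor. Invariant fields then depend only on the base.

\subsection{Six spheres}
The base is $\bS^6\times\bS^6$. Split $\R^7=\R^2\oplus\R^2\oplus\R^2\oplus\R$, and let $w_m$ be the inner product of the $m$th planar components of $\omega_1$ and $\omega_2$. The functions in $\cE_{12}$ that are invariant under the diagonal action of $\mathrm{O}(2)^3$, and under reflection of the last coordinate of $x_1$, are spanned by $w_1,w_2,w_3$.

Label the four $9$-spheres by the vectors $\varepsilon\in\{\pm1\}^3$ with $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Let the tetrahedral group act on the $w_m$ by permutations and even sign changes, and permute these four spheres accordingly. The fixed space is the line spanned by the field $U$ with components
\[
c_\varepsilon=\frac12\sum_m\varepsilon_mw_m,
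\]
all other components being zero. The symmetry $x_1\mapsto-x_1$ shows that $f$ is even on this line. It remains to check that $f_4(U)=0$.

Here $p=q=\frac16$ and $s=\frac19$. Put $\beta=1+3p+3p^2$ and $\mu=\mu_1$. Summed over ordered pairs of the $c_\varepsilon$, the invariants are
\[
I_0=36,\qquad I_1=12,\qquad I_2=D_i=D_j=6 .
\]
The single matrix $c=\diag(1,\dots,1,0)$ has the same invariants, except that $I_1=36$. It satisfies $E(cc^T)=6\beta$, so for this matrix \eqref{eq:pure} equals $-3\beta\mu^2/d$. By \eqref{eq:mom}, the coefficient of $I_1$ in \eqref{eq:pure} is
\[
\mu^2\Big(1-2(1+p)+\frac{(3+4p)(1+p)^2}{2(1+2p)}-\frac{(1+p)^2+4p^2}2\Big)=-\frac{p\beta\mu^2}d .
\]
Each $c_\varepsilon$ has $E(c_\varepsilon c_\varepsilon^T)=6\beta/16$. Adding the four terms \eqref{eq:self}, we find
\[
f_4(U)=\frac{\beta\mu^2}d\Big(-3+24p-\frac{3s}{2p}\Big)=0 .
\]

\subsection{Twenty-two circles}
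The base is four circles, with angles $\theta_1,\dots,\theta_4$. Put
\[
g=\cos(\theta_1-\theta_2)+\cos(\theta_3-\theta_4),\qquad h=\cos(\theta_2-\theta_3)+\cos(\theta_4-\theta_1).
\]
Divide the other $18$ circles into families of sizes $2,2,7,7$. Let $U$ have components $ag,-ag,bh,-bh$ on these families, and zero elsewhere. These fields form the fixed space of the following symmetries:
\begin{itemize}
\item simultaneous rotation and reflection of the four angles, and the permutations $(12)(34)$ and $(14)(23)$;
\item permutations within each family;
\item the shift of $\theta_2,\theta_3$ by $\pi$, combined with exchanging the first two families;
\item the shift of $\theta_3,\theta_4$ by $\pi$, combined with exchanging the last two families.
\end{itemize}
Indeed, the first item leaves only combinations of the $\cos(\theta_i-\theta_j)$. None of these is fixed by both shifts. Those fixed by one shift are the summands of $g$ or of $h$, which the permutations exchange. Shifting $\theta_2,\theta_4$ by $\pi$ shows that $f$ is even on the fixed space.

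In suitable orthonormal linear coordinates, $g=2\cos\psi_0\cos\psi_1$ and $h=2\cos\psi_0\cos\psi_2$. Hence
\begin{gather*}
\|\Lambda g^2\|^2=8,\quad\la\Lambda g^2,\Lambda h^2\ra=2,\quad\big\||\nabla g|^2\big\|^2=5,\quad\|\nabla g\cdot\nabla h\|^2=\tfrac32,\\
\la g^2,(1+G)g^2\ra=\tfrac73,
\end{gather*}
and likewise with $g$ and $h$ exchanged. Put $A=4a^2$ and $A'=14b^2$. On the first base circle,
\[
-R_1=\sigma_1=A\sin^2(\theta_1-\theta_2)+A'\sin^2(\theta_4-\theta_1),
\]
and similarly on the other three. On the remaining factors, $R_l=t_lu_l^2$ and $\sigma_l=0$. So \eqref{eq:f4} gives
\begin{align*}
f_4(U)={}&\Big(A^2+A'^2+\frac{AA'}2\Big)-\frac{5A^2+5A'^2+3AA'}4\\
&+\Big(\frac{(A+A')^2}4-\frac{A^2+A'^2}{24}\Big)-\frac7{12}\Big(\frac{A^2}4+\frac{A'^2}{14}\Big)\\
={}&-\frac{(3A-2A')^2}{48}.
\end{align*}
Any $U\neq0$ with $3A=2A'$ is a critical point. This proves Theorem \ref{thm:fail}. \qed

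\appendix
\section{Analysis of the polynomial $P$}\label{sec:poly}

Assume $p\geq q$. The map $A\mapsto\frac2{n_i}(\tr A)I-A$ on symmetric $n_i\times n_i$ matrices preserves both $|\cdot|$ and $E$. Applying the Cauchy--Schwarz inequality to $SS^T$ and the image of $cc^T$ gives
\begin{equation}\label{eq:refl}
\frac{2I_0}{n_i}\leq D_i+|S|_4^2|c|_4^2,\qquad\Big(\frac{2\kappa}{n_i}-3pq\Big)I_0\leq\kappa D_i+\sqrt{E(SS^T)E(cc^T)} .
\end{equation}
The same holds with $j$ in place of $i$.

\begin{proof}[Proof of Lemma \ref{lem:A1}]
Put $\vartheta=|S|_4^2|c|_4^2$. The case $\vartheta=0$ follows from \eqref{eq:E}, so assume $\vartheta>0$. Choose bases in which $c$ is diagonal, and let $z$ be the diagonal part of $Sc^T$. Then
\[
D_j\geq|z|^2+\sN_i^2,\qquad D_i\geq|z|^2+\sN_j^2,\qquad\sN_i^4+\sN_j^4\leq\vartheta^2 .
\]
For the last inequality, split $S$ into $2\times2$ blocks according to the range and kernel of $c$. The quantities $\sN_i$ and $\sN_j$ involve only the two off-diagonal blocks, and deleting the diagonal blocks does not increase $|S|_4$.

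By \eqref{eq:refl}, $2pqI_0\leq q(1+p)(D_i+\vartheta)$. Put $b=2p+q-pq$. By \eqref{eq:E},
\[
\kappa b|z|^2-4\sqrt s\,E(cc^T,z)\geq-\frac{4s}bE(cc^T),
\]
and $E(A)/\kappa\geq|A|^2/(1+3q)$. Hence
\begin{equation}\label{eq:low}
\frac P\kappa\geq\Big(\frac{2\rho}{1+3q}-q(1+p)\Big)\vartheta+2p\sN_i^2+q(1-p)\sN_j^2,
\end{equation}
where
\[
\rho^2=pq\Big(\lambda-\frac{4s}b\Big)=p^2-pq+q^2+s\Big(p+q-\frac{4pq}b\Big).
\]
We have $b\geq1.98p+q$, and $(0.36+r)(1.98+r)\geq4r$ for all real $r$. Taking $r=q/p$ gives $\rho^2\geq0.64\,p(p+s)$. That is, $\rho\geq0.8\sqrt2\,m$, where $m=\sqrt{p(p+s)/2}$.

Next, $\eta=\kappa\mu_i\mu_j/d$ satisfies
\[
1-\eta=\frac{pq\,(3+(2-3pq)/d)}{(1+3p)(1+3q)}\leq\frac q{1+3q},
\]
so $1/\eta\leq1+q$. Put $\tau=p^{3/4}s^{1/4}$. We have $\chi\leq1$ on $[0,\frac13]$. If instead $p\geq\frac12$, then $(1+q)\chi(p)q^{3/4}<0.1<p$. In either case
\[
(1+q)\chi(p)q^{3/4}s^{1/4}-p\leq(\tau-p)_++q\tau .
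\]
By \eqref{eq:low} and the Cauchy--Schwarz inequality, \eqref{eq:star} now follows from
\begin{equation}\label{eq:goal}
\frac{2\rho}{1+3q}>L+2q(p+\sqrt2\tau),\qquad L=q+\sqrt{4(\tau-p)_+^2+(2\tau-q)_+^2}.
\end{equation}

Observe that $m^2-\tau^2=(\tau^2-p^2)^2/(2p^2)\geq2(\tau-p)_+^2$, and that $p\leq\sqrt2m$. If $\tau\leq p$, then $L=\max(q,2\tau)\leq2m$. If $\tau>p$, then $2\tau-q\geq q$, and so
\[
L^2\leq4\tau^2+4(\tau-p)^2\Big(1+\frac q{2\tau-q}\Big)\leq4m^2 .
\]
Thus the right side of \eqref{eq:goal} is at most $2m(1+2\sqrt2q)<2m\cdot1.057$. The left side is at least $2m\cdot0.8\sqrt2/1.06>2m\cdot1.067$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:A2}]
Let $(p,q)\neq(1,1)$. We may assume $I_0>0$. Put $r=\sqrt{p^2-pq+q^2}-q$, so that $0\leq r\leq p$. Then
\[
\frac{P_0}2\geq(q+r)\sqrt{E(SS^T)E(cc^T)}+\kappa(qD_i+rD_j-pqI_0).
\]
The second inequality in \eqref{eq:refl}, for $i$ and for $j$, gives
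\[
\frac{P_0}{2qI_0}\geq p\Big(\kappa\,\frac{1-p}{1+p}-3q\Big)+r\Big(\frac{2\kappa}{1+q}-3p\Big).
\]
The second bracket is positive. If $p\leq\frac12$, the first bracket is at least $\frac\kappa3-3q\geq\frac13-q+q^2>0$. If $p=1$, then $q\leq\frac12$ and $r\geq\frac{\sqrt3-1}2$, so the right side is at least $5r-3q>0$.

Now let $p=q=1$. Write $c=\diag(c_1,c_2)$ and $S=\begin{pmatrix}\xi_1&v\\v'&\xi_2\end{pmatrix}$. Then
\begin{multline}\label{eq:circ}
P_0=E(SS^T)+E(cc^T)+20(\xi_1^2-\xi_2^2)(c_1^2-c_2^2)+8(\xi_1c_1+\xi_2c_2)^2\\
+12(c_1v-c_2v')^2+12(c_2v-c_1v')^2 .
\end{multline}
If $c_2=\xi_2=0$, every term is nonnegative, and the first two are not both zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:A3}]
Suppose $(S,c)\neq0$ is such a point. The radial field is among \eqref{eq:fields}, so $P_0=0$. By Lemma \ref{lem:A2}, $(S,c)\notin\cZ$. Thus, in the notation of \eqref{eq:circ}, either $c$ is invertible, or we may take $c_1\neq0$, $c_2=0$ and $\xi_2\neq0$. In both cases the fields \eqref{eq:fields} span all variations of $S$, together with the scaling of $c$. In the first case they span all variations of $(S,c)$.

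We have $E(SS^T)=7|S|^4-20(\det S)^2$. Its derivative under scaling of $(v,v')$ is
\[
28|S|^2(v^2+v'^2)+80vv'\det S\geq8|S|^2(v^2+v'^2).
\]
The other terms of \eqref{eq:circ} have nonnegative derivative. Hence $v=v'=0$.

Suppose $c_2=0$. Stationarity in $\xi_2$, $c_1$ and $\xi_1$ gives
\[
7\xi_2^2=3\xi_1^2+10c_1^2,\qquad10\xi_2^2=14\xi_1^2+7c_1^2,\qquad\xi_1(7\xi_1^2+14c_1^2-3\xi_2^2)=0 .
\]
The first and third equations force $\xi_1=0$. The first two are then incompatible.

Suppose $c$ is invertible. Put $\xi_\pm=\xi_1\pm\xi_2$, $c_\pm=c_1\pm c_2$, $w_\pm=\xi_\pm c_\pm$, and $Q(a,a')=a^2+a'^2+12aa'$. Then
\[
2P_0=Q(\xi_+^2,\xi_-^2)+Q(c_+^2,c_-^2)+4Q(w_+,w_-).
\]
Scaling each of the four variables gives
\[
\xi_\pm^4+6\xi_+^2\xi_-^2=c_\pm^4+6c_+^2c_-^2=-2w_\pm^2-12w_+w_- .
\]
The first equalities imply $\xi_+^4-c_+^4=\xi_-^4-c_-^4$. If this common value were nonzero, the two sides of each would be strictly ordered. So $\xi_\pm^2=c_\pm^2$, and the second equalities become
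\[
3c_\pm^4+6c_+^2c_-^2+12w_+w_-=0 .
\]
Hence $c_+^2=c_-^2$ and $(9\pm12)c_+^4=0$. So $c=0$, a contradiction.
\end{proof}

\begin{thebibliography}{CM19}

\bibitem[CIM]{CIM} T. H. Colding, T. Ilmanen and W. P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. IH\'ES \textbf{121} (2015), 363--382.

\bibitem[CM15]{CM15} T. H. Colding and W. P. Minicozzi II, \emph{Uniqueness of blowups and \L ojasiewicz inequalities}, Ann. of Math. \textbf{182} (2015), 221--285.

\bibitem[CM19]{CM19} T. H. Colding and W. P. Minicozzi II, \emph{Regularity of elliptic and parabolic systems}, arXiv:1905.00085.

\bibitem[ELS]{ELS} C. G. Evans, J. D. Lotay and F. Schulze, \emph{Remarks on the self-shrinking Clifford torus}, J. Reine Angew. Math. \textbf{765} (2020), 139--170.

\bibitem[\L]{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES notes, 1965.

\bibitem[Sch]{Sch} F. Schulze, \emph{Uniqueness of compact tangent flows in mean curvature flow}, J. Reine Angew. Math. \textbf{690} (2014), 163--172.

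\bibitem[S83]{S83} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\bibitem[S96]{S96} L. Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Birkh\"auser, 1996.

\bibitem[SZ]{SZ} A. Sun and J. J. Zhu, \emph{Rigidity and \L ojasiewicz inequalities for Clifford self-shrinkers}, arXiv:2011.01636.

\bibitem[WW]{WW} C. Wang and P. Wang, \emph{Morse index of minimal products of minimal submanifolds in spheres}, arXiv:2405.10856.

\bibitem[Z]{Z20} J. J. Zhu, \emph{\L ojasiewicz inequalities, uniqueness and rigidity for cylindrical self-shrinkers}, arXiv:2011.01633.

\end{thebibliography}

\end{document}
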